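\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\ntri}{n_{\sf tri}}
\newcommand{\ncpl}{n_{\sf cpl}}
\newcommand{\ndeg}{n_{\sf deg}}

\title{Random geometric graphs with arbitrary latent distributions:\\
sharp detection threshold for smooth monotone kernels}
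\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample $x_1,\dots,x_n$ independently from a distribution $\mu$ on the unit
ball, and join $i$ and $j$ with probability $\rho K(\ip{x_i}{x_j})$. For dense
graphs with smooth $K$ and $\mu$ uniform on $S^{d-1}$, Mao, Wu and Xu showed
that this graph can be told apart from an Erd\H{o}s--R\'enyi graph up to
$d=n^{3/4}$.

We remove the assumption on the latent distribution. For every $C^2$ kernel
with nonvanishing derivative, every $\mu$ and every sparsity $\rho$, we
determine the critical number of vertices up to a constant factor. It is the
least of three scales, given by the cubic trace of the covariance of $\mu$, the
tail of the expected degrees, and the largest ratio of squared cross-covariance
to mutual information among couplings of $\mu$ with itself. For dense graphs
with centered $\mu$ the threshold does not depend on the kernel. We also show
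that the natural extension of the formula to non-monotone kernels is false, even
if four-cycles are added. The main technical step is a dimension-free bound on
the overlap of two arbitrarily coupled i.i.d.\ samples.
\end{abstract}

\section{Introduction}
\subsection{Problem setup}

\paragraph{Random geometric graph}
Let $\mu$ be a probability measure on the unit ball of $\mathbb R^d$, or of a
separable Hilbert space. Let $K$ be a function on $[-1,1]$ and let
$\rho\in(0,1]$. Given i.i.d.\ points $x_1,\dots,x_n\sim\mu$, draw the edges
$A_{ij}$ independently with probabilities $\rho K(\ip{x_i}{x_j})$. We write $P$
for the law of this graph and $Q$ for the Erd\H{o}s--R\'enyi law with the same
edge density $p=\rho\,\E K(\ip{x_1}{x_2})$. The dense case is $\rho=1$.

\paragraph{Detection problem}
We ask when $\TV=\TV(P,Q)$ tends to zero and when it tends to one. A general
$\mu$ has no meaningful dimension, so we express the answer as a critical number
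of vertices.

Most of what is known concerns the uniform distribution on $S^{d-1}$. For step
kernels the dense threshold is $d=n^3$ \cite{BDER}, and the sparse threshold is
now known for polynomial average degrees \cite{DMSWX1,HMS,DMSWX2}. Smooth kernels
were first studied, with Gaussian points, by Liu and R\'acz \cite{LR}. Our
starting point is the main theorem of Mao, Wu and Xu \cite[Theorem~1]{MWX}: on
the sphere, a fixed $C^\infty$ kernel bounded away from $0$ and $1$ with
$K'(0)\neq0$ has threshold $d=n^{3/4}$. Later work kept the sphere and varied
the kernel. Huang and Li \cite{HL} treated cusps and kernels with $K'(0)=0$. Luo
\cite{Luo} found the threshold for dense polynomial kernels of bounded degree,
and disproved the conjecture of \cite{MWX} that the cubic trace always decides.

The role of the latent distribution is discussed in \cite{MWX} under the name
of source universality. For step kernels, anisotropic Gaussian points are
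understood \cite{EM,BBH}. An arbitrary $\mu$ is a different matter: with a
linear kernel the model already contains planted cliques, assortative block
models with any number of blocks, and heterogeneous degrees. We prove the
following.
\begin{itemize}
\item For smooth monotone kernels, one formula gives the threshold for all
$\mu$ and $\rho$, with no logarithmic loss (Theorem~\ref{thm:main}).
\item For dense graphs with centered $\mu$, the threshold is universal in the
kernel. This contains the threshold of \cite[Theorem~1]{MWX} and identifies the
latent distributions for which it persists
(Corollaries~\ref{cor:centered} and~\ref{cor:sparse}).
\item Without monotonicity, triangles, four-cycles, degrees and couplings
together do not determine the threshold (Proposition~\ref{prop:counter}).
\end{itemize}

\subsection{Notation}
Let $\bar x$ and $\Sigma$ be the mean and covariance of $\mu$. The standardized
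edges, kernel and degree function are
\[
\bar A_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad
\kappa(x,y)=\frac{\rho K(\ip xy)-p}{\sqrt{p(1-p)}},\qquad
D(x)=\int\kappa(x,y)\,\mu(dy).
\]
For $\bx=(x_i)$ put $\theta_{ij}=\kappa(x_i,x_j)$, and define $\theta'$ from
$\bx'$ in the same way.

A symmetric function $k(x,y)$ is also an operator on $L^2(\mu)$, with Schatten
norms $\|k\|_q$. Products of kernels are pointwise, except inside a trace. We
write $k_0$ for the double centering of $k$, that is, its compression to the
functions of mean zero. Let $\X$ be the support of $\mu$ and let
$\pi=\mu\otimes\mu$. For $z=(x,x')$ and $w=(y,y')$ put
$(k\otimes l)(z,w)=k(x,y)l(x',y')$. For a measure $\sigma$ on $\X^2$ put
\[
B_{k,l}(\sigma)=\iint k\otimes l\;d\sigma\,d\sigma,\qquad B_k=B_{k,k}.
\]
We identify such a measure with its density relative to $\pi$ and write
$|\sigma|$ for its mass. The mutual information of a pair with law $\nu$ is
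$I(\nu)$, and $\ell(a,b)=a\log(a/b)-a+b$. Limits are along arbitrary sequences
of triples $(n,\mu,\rho)$. Implicit constants depend only on $K$ and on the
constant $p_0$ below.

\section{Main results}
\subsection{Arbitrary latent distribution}
Define
\[
\beta=\sup_\nu\frac{\|\mathrm{Cov}_\nu(x,x')\|_{\rm F}^2}{I(\nu)},
\]
where $\nu$ ranges over the laws of pairs $(x,x')$ with both marginals $\mu$,
and $0/0=0$. The three scales are
\[
\ntri=\frac1{\rho\,(\tr\Sigma^3)^{2/3}},\qquad
\ncpl=\frac1{\rho\beta},\qquad
\ndeg=\sup\Big\{t\ge1:\ \E\min\big(e^{tD(x)^2}-1,\sqrt t\big)\le\frac1{\sqrt t}\Big\}.
\]

\begin{theorem}\label{thm:main}
Fix $K\in C^2[-1,1]$ with $K'$ nowhere zero, and fix $p_0>0$. Let $\mu$ and
$\rho$ be arbitrary subject to $0\le\rho K(\ip xy)\le1$ on $\X^2$ and
$p_0\rho\le p\le1-p_0$. Put $n_*=\min\{\ntri,\ncpl,\ndeg\}$. Then
\[
\TV\to0\quad\text{if } n/n_*\to0,\qquad\qquad
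\TV\to1\quad\text{if } n/n_*\to\infty .
\]
\end{theorem}

If $K$ takes values in $(0,1)$, as logistic and probit links do, the two
conditions hold for all $\mu$ and $\rho$. The choice $K(t)=t$ gives random dot
product graphs. At the three scales, detection is achieved respectively by
signed triangles, by a scan over vertex subsets, and by degrees.

\subsection{Centered latent points}
\begin{corollary}\label{cor:centered}
Let $\rho=1$ and $\bar x=0$. Then Theorem~\ref{thm:main} holds with $n_*$
replaced by
\[
n_0=\min\{(\tr\Sigma^3)^{-2/3},\,1/\beta\}.
\]
If also $\Prob(|\ip{x_1}{x_2}|>\delta)=o(n_0^{-2})$ for each $\delta>0$, the
same conclusion holds for every fixed measurable $K:[-1,1]\to[0,1]$ that is
$C^2$ near $0$ and has $K'(0)\ne0$.
\end{corollary}

If $x-\bar x$ is subgaussian with variance proxy $\sigma^2$, then
\begin{equation}\label{eq:subg}
\beta\le2\sigma^2\|\Sigma\|_\op .
\end{equation}
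Indeed,
$\|\mathrm{Cov}_\nu(x,x')\|_{\rm F}^2\le\|\Sigma\|_\op\,\E|\E[x-\bar x\mid x']|^2$,
and the last expectation is at most $2\sigma^2I(\nu)$ by the Donsker--Varadhan
inequality.

On the sphere of radius $\sqrt r$ we have $\sigma^2=\|\Sigma\|_\op=r/d$, so
$n_0\asymp d^{4/3}/r^2$. For $r=1$ this is the threshold of
\cite[Theorem~1]{MWX}, now assuming only two derivatives near zero. For $r\to0$
it is \cite[Theorem~2]{MWX} without the restriction $r\gg n^{-1/2+\epsilon}$.
Among centered distributions with $\Sigma=I/d$, the $n^{3/4}$ law holds for
monotone kernels exactly when $\beta\lesssim d^{-4/3}$. The next example shows
the transition.

\begin{corollary}\label{cor:sparse}
Let $\mu$ be uniform on the vectors in $\{0,\pm k^{-1/2}\}^d$ with $k$ nonzero
entries. Then $n_0\asymp\min\{d^{4/3},\,dk\log(ed/k)\}$.
\end{corollary}

\subsection{Non-monotone kernels}
For a general smooth kernel one would compute the scales from $\kappa$ itself.
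One would also add the four-cycle scale $(\tr\kappa^4)^{-1/2}$, which is needed
already on the sphere \cite{Luo,HL}. This does not give the threshold.

\begin{proposition}\label{prop:counter}
There are a $C^\infty$ kernel $K:[-1,1]\to[1/8,7/8]$ and distributions $\mu_d$
on the unit ball of $\mathbb R^{d+1}$ such that, with $\rho=1$,
\[
D\equiv0,\qquad\tr\kappa^3=0,\qquad\tr\kappa^4\le d^{-6},\qquad
|B_\kappa(\nu)|\le2d^{-9/4}I(\nu)
\]
for every coupling $\nu$ of $\mu_d$ with itself. Nevertheless, as $d\to\infty$,
$\TV\to1$ whenever $n\gg d^2\log d$.
\end{proposition}

\subsection{Discussions}
\paragraph{Proof techniques}
A ratio like $\beta$ arises from the conditional second moment method for a
fixed finite prior, in work of Banks, Moore, Neeman and Netrapalli \cite{BMNN}
and of Perry, Wein, Bandeira and Moitra \cite{PWBM}. They condition on the
empirical measure being close to $\mu$, which is not possible when $\mu$ has far
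more than $n$ atoms. The degree scale is a coarse form of the sparse mixture
boundary of Ingster and of Donoho and Jin \cite{DJ}.

We expose vertices one at a time, as in \cite{BBN,MWX}, but under a coupling of
two latent samples. The resulting chain rule is the one behind correlation
rounding \cite{RT}. Our overlap bound combines Maurey's empirical method with
the principle that a choice carrying little information about a sample cannot
overfit it \cite{XR}. Lemma~\ref{lem:norm}(a) is a relative of the positivity of
Sinkhorn divergences \cite{Feydy,HFV}. Lemma~\ref{lem:test} regularizes a
polynomial by its derivatives, an idea familiar from work of Kane \cite{Kane}.

\paragraph{What is not covered}
We have no formula for non-monotone kernels with arbitrary $\mu$, and our
theorem does not contain the results of \cite{HL,Luo} for degenerate or
non-smooth kernels on the sphere. We also do not study the window $n\asymp n_*$;
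see \cite{MW,LL} for spherical results of that kind.

\section{Proof outline}\label{sec:outline}
Until Section~\ref{sec:general}, and in the appendix, $\X$ is finite and has at
least two points.

\paragraph{Comparison with the linear kernel.}
Let $\xi_x=x-\bar x$ and
\[
G(x,y)=\sqrt\rho\,\ip{\xi_x}{\xi_y},\qquad H(x,y)=\sqrt\rho\,\ip{\xi_x}{\xi_y}^2 .
\]
Both are positive semidefinite, $\|G\|_3=\ntri^{-1/2}$, and
$\int H(x,\cdot)\,d\mu\le4\|G\|_\op$. We have $\kappa=\sqrt\rho\,\psi(\ip xy)$
with $|\psi'|\asymp1$ and $|\psi|,|\psi''|\lesssim1$. Let $t_1$ be the zero of
$\psi$, let $a=\psi'(t_1)$, and let $T(x,y)=\ip xy-t_1$. Taylor's theorem and
monotonicity give
\begin{equation}\label{eq:F1}
|\kappa-a\sqrt\rho\,T|\lesssim\sqrt\rho\,T^2\lesssim\operatorname{sgn}(a)\,T\kappa .
\end{equation}
Put $T_1(x)=\ip x{\bar x}-t_1$, so that
$T=\ip{\xi_x}{\xi_y}+T_1(x)+T_1(y)-\E T_1$. Expanding $\psi$ at $\ip x{\bar x}$
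gives $D(x)=\sqrt\rho\,\psi(\ip x{\bar x})+O(\|G\|_\op)$. Hence
$\sqrt\rho\,|T_1|\lesssim|D|+\|G\|_\op$, and \eqref{eq:F1} yields
\begin{equation}\label{eq:F2}
|\kappa-aG|(x,y)\lesssim H(x,y)+|D(x)|+|D(y)|+\E|D|+\|G\|_\op .
\end{equation}
For $1\le t\le\ndeg$, the set $\X_t=\{e^{tD^2}-1\le\sqrt t\}$ satisfies
\begin{equation}\label{eq:deg}
\mu(\X_t^c)\le t^{-1},\qquad \E[e^{tD^2}-1;\X_t]\le t^{-1/2},\qquad
\E D^2\lesssim t^{-1},\qquad\E|D|\lesssim t^{-3/4}.
\end{equation}
The first two bounds come from the definition of $\ndeg$, and they imply the
last two.

\paragraph{A seminorm for couplings.}
To use these pointwise bounds we replace $\beta$ by a seminorm. Call $(s,\nu)$
\emph{feasible} if $0<s\le1$ and $\nu$ is a probability measure on $\X^2$ with
both marginals at most $\mu/s$. Let
\[
J(s,\nu)=I(\nu)+\log(e/s),\qquad N(k)^2=\sup\frac{sB_k(\nu)}{J(s,\nu)},
\]
where the supremum is over feasible pairs whose two marginals are equal. The
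next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:norm}
(a) Every feasible pair satisfies $s|B_{k,l}(\nu)|\le N(k)N(l)J(s,\nu)$.
Moreover $N$ is a seminorm, $N(1)=1$, and $|k|\le l$ implies $N(k)\le N(l)$.

(b) $N(k_0)\lesssim N(k)$.

(c) If $l(x,y)=\ip{\phi(x)}{\phi'(y)}$ is symmetric and $|\phi|,|\phi'|\lesssim1$,
then $N(lk)\lesssim N(k)$.
\end{lemma}

If $k(x,y)=\ip{\phi(x)}{\phi(y)}$, then $B_k(f)=|R(f)|^2$, where
$R(f)=\int\phi(x)\otimes\phi(x')f\,d\pi$ is the \emph{overlap} of $f$.

\begin{lemma}\label{lem:psd}
Let $k(x,y)=\ip{\phi(x)}{\phi(y)}$ with $N(k)^2\le b$, and let $f\ge0$.

(a) $\|\one_{S\times S}\,k\|_\op\lesssim\sqrt b\,\mu(S)^{1/3}$ for all $S\subset\X$.

(b) If $f\le F$, $F\ge1$ and $|f|\le1$, then $|R(f)|^2\lesssim bF|f|^{7/6}$.

(c) If both marginals of $f$ are at most $\mu$, then
$|R(f)|^2\lesssim b\int f\log(e+f)\,d\pi$.

(d) $N(G)^2\asymp\rho\beta$.
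\end{lemma}

\begin{lemma}\label{lem:S3}
If $E$ is symmetric and $|E|\le H$, then $\|E\|_3\lesssim N(G)^{4/9}\|G\|_3^{5/9}$.
\end{lemma}

\paragraph{The two bounds.}
For the upper bound, a polynomial that is large at the conditional mean of the
edges yields a test, and a good coupling yields such a polynomial. For the lower
bound, we reweight the prior so that the second moment defines a coupling $\Pi$
of two exactly i.i.d.\ samples. We then expose the pairs $(x_i,x_i')$ in order
and study the conditional density of the next pair. Where this density is
bounded, its contribution is controlled by $\tr\Sigma^3$. Where it is large, we
use $\beta$. The difficulty is that conditioning changes the marginals, while
$\beta$ only concerns couplings with marginals $\mu$.
Proposition~\ref{prop:overlap} resolves this.

\section{Detection upper bound}\label{sec:upper}
Suppose $n/n_*\to\infty$. Passing to subsequences, we may assume that
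$\ncpl=O(n_*)$, or that $\ndeg=O(n_*)$, or that $\ncpl,\ndeg\gg n_*$. We treat
the last case first. Since $|\kappa|\lesssim\sqrt p$, we always have
$\E_P[\bar A_{ij}^2\mid\bx]\lesssim1$.

\subsection{Counting signed triangles}
Let $\ncpl,\ndeg\gg n_*=\ntri$. By \eqref{eq:F2} and \eqref{eq:deg},
$\kappa-aG$ is the sum of a kernel bounded by $CH$ and a kernel of
Hilbert--Schmidt norm $O(\ndeg^{-1/2}+\|G\|_\op)$. Lemmas~\ref{lem:psd}(a,d)
and~\ref{lem:S3} give $\|\kappa-aG\|_3=o(n_*^{-1/2})$. Thus
$|\tr\kappa^3|\asymp n_*^{-3/2}$ and $\tr\kappa^4\lesssim n_*^{-2}$.

The count $\sum_{i<j<l}\bar A_{ij}\bar A_{jl}\bar A_{li}$ has mean $0$ and
variance $\binom n3$ under $Q$, and mean $\binom n3\tr\kappa^3$ under $P$. Let
$\eta(x,y)=\int\kappa(x,\cdot)\kappa(\cdot,y)\,d\mu$. Under $P$, two triangles
sharing one or two vertices have covariance at most
$C\iint\eta^2=C\tr\kappa^4$. The variance is therefore
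$O(n^5n_*^{-2}+n^3)=o(n^6n_*^{-3})$, and Chebyshev's inequality gives $\TV\to1$.

\subsection{From polynomials to tests}
For a polynomial $F$ of degree at most one in each edge variable, let $\|F\|^2$
be the sum of its squared coefficients.

\begin{lemma}\label{lem:test}
Let $c>0$ be a sufficiently small constant. For every such $F\neq0$ and every
$M>0$ there is a test, using only the edges in $F$, that rejects with
$Q$-probability at most $1/M$. Under $P$, given any $\bx$ with
$|F(c\theta)|\ge M\|F\|$, it rejects with probability at least $1-1/M$.
\end{lemma}
\begin{proof}
Number the edges $1,\dots,m$. Put
$w^j=c(\bar A_1,\dots,\bar A_j,\theta_{j+1},\dots,\theta_m)$ and
\[
Z_j=\sum_{U\subset[j]}\big(\partial_UF(w^j)\big)^2\prod_{e\in U}\frac{1+\bar A_e^2}4 .
\]
Then $Z_0=F(c\theta)^2$, while $Z_m$ depends only on the graph and
$\E_QZ_m=\sum_U\widehat F(U)^2(c^2+\frac12)^{|U|}\le\|F\|^2$.

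We claim that $1/Z_j$ is a supermartingale given $\bx$, if $Z_0>0$. There are
vectors $u,v$, determined by $\bx$ and the first $j-1$ edges, with
\[
Z_{j-1}=|u|^2,\qquad Z_j=|u+c(\bar A_j-\theta_j)v|^2+\tfrac14(1+\bar A_j^2)|v|^2 .
\]
Scale so that $|u|=1$. Let $y=2c(\bar A_j-\theta_j)\ip uv$ and
$\alpha=1+|v|^2/8$. Then $\E y=0$, and for small $c$ we have
$y^2\le(1+\bar A_j^2)|v|^2/8$ and $\E y^2\le|v|^2/8$. With $z=y/\alpha$ this
gives $Z_j\ge\alpha+y+y^2\ge\alpha(1+z+z^2)$. Since $(1+z+z^2)^{-1}\le1-z+z^2$,
we obtain $\E[1/Z_j]\le(1+\E y^2)/\alpha\le1$, as claimed.

Hence $\E_P[1/Z_m\mid\bx]\le F(c\theta)^{-2}$. Reject when $Z_m\ge M\|F\|^2$, and
apply Markov's inequality under each law.
\end{proof}

\subsection{Testing the degrees}
Let $t=\ndeg=O(n_*)$, $n'=\lfloor n/2\rfloor$ and $M=n'/t\to\infty$. Here
constants may also depend on the bound for $t/n_*$. The variance of
$\kappa(x,\cdot)$ is $O(\rho\|\Sigma\|_\op)$, so \eqref{eq:deg} gives
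$\|\kappa\|_2^2\lesssim t^{-1/2}$.

Put $Y=tD^2$ and $j_1=\lceil\frac12\log(et)\rceil$. The function
$\min(e^Y-1,\sqrt t)$ has mean $t^{-1/2}$ and is at most
$2Y\one_{Y\le1}+\sum_{j=1}^{j_1}e^{j+1}\one_{Y>j}$. So one of the following holds:
\begin{itemize}
\item[(i)] $\E[Y;Y\le1]\gtrsim t^{-1/2}$, in which case we set $j=1$;
\item[(ii)] $\mu(Y>j)\gtrsim\max(t^{-1},e^{-2j}t^{-1/2})$ for some $1\le j\le j_1$.
\end{itemize}
Let $\lambda=\sqrt{j/n'}=o(1)$. With $i\le n'<l\le2n'$, define
\[
F(w)=\sum_i\Big(\tfrac12\prod_l(1+\lambda w_{il})+\tfrac12\prod_l(1-\lambda w_{il})-1\Big),
\qquad\text{so that}\quad\|F\|^2\le Mt\,e^j .
\]
Let $Z_i=\sum_l\theta_{il}$ and $V_i=\lambda^2\sum_l\theta_{il}^2\le Cj$. From
$\log(1+y)\ge y-y^2$ for $|y|\le\frac12$ we get
\[
F(c\theta)\ge e^{-Cj}\sum_i\big(\cosh(c\lambda Z_i)-1\big)-\sum_iV_i,
\qquad \E\sum_iV_i\lesssim jM\sqrt t .
\]
In case (i), $\lambda^2\sum_i(n'D(x_i))^2\gtrsim M^2\sqrt t$ with high
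probability, whereas $\lambda^2\,\E\sum_i(Z_i-n'D(x_i))^2\lesssim M\sqrt t$.
In case (ii), a vertex with $Y(x_i)>j$ has $\lambda|Z_i|\ge j\sqrt M/2$ with
conditional probability $1-O(1/M)$, by Chebyshev's inequality. So with high
probability this holds for $\gtrsim e^{-2j}M\sqrt t$ vertices. In both cases
$F(c\theta)\gtrsim M^2\sqrt t\,e^j\gg\|F\|$ with high probability, and
Lemma~\ref{lem:test} gives $\TV\to1$.

\subsection{Scanning over subsets}
By \eqref{eq:F1} and Lemma~\ref{lem:norm},
$N(\sqrt\rho\,T^2)\lesssim N(T\kappa)\lesssim N(\kappa)$, and hence
$N(\sqrt\rho\,T)\lesssim N(\kappa)$. Since $G=(\sqrt\rho\,T)_0$ and
$\kappa^2\lesssim\sqrt\rho\,T^2$, the number $b=N(\kappa)^2$ satisfies
\[
b\gtrsim N(G)^2\asymp1/\ncpl,\qquad N(\kappa^2)^2\lesssim b .
\]
We show that $\TV\ge1/5$ once $nb\ge M$, for a large constant $M$. If
$n/\ncpl\to\infty$, the vertices split into a growing number of independent
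blocks of size $\lceil M/b\rceil$, so that $\TV\to1$.

Choose a feasible $(s,\nu)$, with both marginals equal to $\alpha$, such that
$B=B_\kappa(\nu)\ge bJ/(2s)$, where $J=J(s,\nu)$. Then
$B_{\kappa^2}(\nu)\lesssim B$. Let $r=\lfloor ns/2\rfloor$. As $B\lesssim1$, we
have $r\gtrsim M$ and $rB\gtrsim MJ$. For $\bx,\bx'\in\X^r$ put
$g(\bx,\bx')=\prod_{i<j}(1+c^2\theta_{ij}\theta'_{ij})$.

We use Sinkhorn's theorem \cite{Sink} in the following form. For a symmetric,
strictly positive function $g$ on the square of a finite probability space,
there is a unique $u>0$ with $u(\bx)\,\E_{\bx'}[g(\bx,\bx')u(\bx')]=1$ for all
$\bx$. Apply this with the measure $\alpha^{\otimes r}$, and let
\[
F(w)=\E_{\bx'}\Big[u(\bx')\prod_{i<j}(1+c\theta'_{ij}w_{ij})\Big].
\]
Then $\|F\|=1$ and $F(c\theta)=1/u(\bx)$.

Under $\nu^{\otimes r}$, the following event $\Omega$ has probability at least $0.8$:
\[
\sum_{i<j}\theta_{ij}\theta_{ij}'\ge\frac{r^2B}4,\qquad
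\sum_{i<j}(\theta_{ij}\theta_{ij}')^2\le Cr^2B,\qquad
\log\frac{d\nu^{\otimes r}}{d\alpha^{\otimes 2r}}\le CrJ .
\]
The first bound uses Chebyshev's inequality, the variance being $O(r^3B)$. The
others use Markov's inequality and
$\E_\nu\log_+(d\nu/d\alpha^{\otimes2})\le I(\nu)+1$. Take $c$ small and then $M$
large. On $\Omega$ we then have
$g\ge e^\gamma\,d\nu^{\otimes r}/d\alpha^{\otimes2r}$ with $\gamma=c^2r^2B/10$.
Therefore $\E_{\nu^{\otimes r}}[u(\bx)u(\bx');\Omega]\le e^{-\gamma}$. By
Markov's inequality and a union bound, $F(c\theta)\ge e^{\gamma/3}$ with
$\alpha^{\otimes r}$-probability at least $1/3$.

Run the test of Lemma~\ref{lem:test}, with parameter $e^{\gamma/3}$, on every
set of $r$ vertices, and reject if any of them rejects. Under $Q$ this has
probability at most $\binom nre^{-\gamma/3}\le1/20$, because
$\log\binom nr\lesssim rJ$ and $\gamma\gtrsim MrJ$. Under $P$, mark vertex $i$
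with probability $s\alpha(x_i)/\mu(x_i)$. With probability $1-O(1/M)$ there are
$r$ marked vertices, and their points are i.i.d.\ with law $\alpha$. So the
power is at least $1/4$, and $\TV\ge1/5$.

\section{Detection lower bound}\label{sec:lower}
\subsection{Analysis of the overlap}
Call a random density $f\ge0$ on $\X^2$ \emph{$r$-admissible} if it can be
coupled with pairs $z_i=(x_i,x_i')$, $i\le r$, so that $(x_i)$ and $(x_i')$ each
have law $\mu^{\otimes r}$ and $f\le\Law(z_i\mid f)$ for every $i$. We call $(z_i)$
a witness. The marginals of $f$ may be far larger than $\mu$.

A witness can always be taken conditionally independent of all other variables
given $f$. It follows that admissibility passes from $f$ to any conditional
expectation $\E[f\mid U]$, and to any random density below $f$.

\begin{proposition}\label{prop:overlap}
Let $k(x,y)=\ip{\phi(x)}{\phi(y)}$ with $|\phi|\lesssim1$ and $N(k)^2\le b$. For
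every $\delta>0$ there is $\eta_0>0$ such that, if $\eta=rb\in(0,\eta_0]$, every
$r$-admissible $f$ satisfies
\[
r\,\E B_k(f)\le\delta\,\E\!\int f\log(e+f)\,d\pi+\frac1{r\log^2\eta}.
\]
\end{proposition}

\begin{proof}
Let $j_0=\frac12\log(1/\eta)$. A \emph{family} is a finite collection of
admissible densities $f^j\le e^j$ on one probability space, indexed by powers of
two $j>j_0$. Its cost and size are
\[
\cC=\sum_j\cC_j,\quad\cC_j=jr\,\E|f^j|,\qquad\qquad
\cR=r\Big\|\sum_jR(f^j)\Big\|_{L^2}.
\]
Fix $\epsilon>0$. We claim that, for small $\eta$, every family can be replaced
by another with the same indices such that
\begin{equation}\label{eq:halve}
\cC'\le\cC/2,\qquad\cR\le\cR'+\epsilon\,\cC^{1/2}+Cj_0^{-1}\cC^{1/4}.
\end{equation}

\emph{Pruning.} Let $Y_j=r|f^j|$. First set $f^j$ to zero when $Y_j<\sqrt j$ or
$|f^j|<e^{-12j}$. On this event $r^2|R(f^j)|^2\lesssim\sqrt j\,Y_j$, by the bound
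$|R(f)|\lesssim|f|$ or by Lemma~\ref{lem:psd}(b). So the size changes by at most
$C\sum_jj^{-1/4}\cC_j^{1/2}\lesssim j_0^{-1/4}\cC^{1/2}$.

Next, for $y=2^i\sqrt j$ with $i\ge0$, let $q_y$ be the probability that $f^j$
has survived and $y\le Y_j<2y$. Set $f^j$ to zero on this event if
$q_y\le e^{-y}$. Since also $q_y\le\cC$, the size changes by at most
$C\sum_{j,y}ye^{-y/4}\cC^{1/4}\lesssim j_0^{-1}\cC^{1/4}$.

Now $|f^j|\ge e^{-12j}$ on the event $\Omega_j=\{f^j\ne0\}$. The entropy of
$\one_{\Omega_j}$ is at most
$\sum q_y\log(e/q_y)\le\sum q_y(1+y)\le2\cC_j/j$, where the sums are over the
retained $y$.

\emph{Sampling.} Given the family, run independent Poisson processes in time,
the $j$th producing points of $\X^2$ with intensity $f^j\pi$. Let $\lambda\ge1$.
For $m\in2^{\mathbb Z}$, let $U_m$ record, for every $j\ge m$, the $j$th process
up to time $t_{jm}=\lambda r/\sqrt{jm}$. Thus $U_m$ reveals more as $m$ decreases.

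Let $I_m$ be the mutual information between the family and $U_m$. To bound it,
reveal $\one_{\Omega_j}$, and on $\Omega_j$ compare the $j$th process with one of
intensity $e^{-12j}\pi$. The divergence per unit time is
$\int\ell(f^j,e^{-12j})\,d\pi\le13j|f^j|$. Hence
\begin{equation}\label{eq:info}
I_m\lesssim\lambda\sum_{j\ge m}\frac{\cC_j}{\sqrt{jm}},\qquad\text{and so}\qquad
\sum_mmI_m\lesssim\lambda\,\cC .
\end{equation}

Let $R^j=R(f^j)$. For $m\le j$, the sum of $\phi(x)\otimes\phi(x')/t_{jm}$ over
the recorded points estimates $R^j$ with mean squared error
$O(\E|f^j|/t_{jm})$. Therefore
\[
r^2\,\|R^j-\E[R^j\mid U_m]\|_{L^2}^2\lesssim\lambda^{-1}\cC_j\sqrt{m/j}.
\]
The same bound holds for the increment $\E[R^j\mid U_{m/2}]-\E[R^j\mid U_m]$, and
these increments, over $m=2^{-i}j$ with $i\ge0$, sum to $R^j-\E[R^j\mid U_j]$.
For fixed $i$, the increments belonging to different $j$ are orthogonal. So
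replacing each $f^j$ by $\bar f^j=\E[f^j\mid U_j]$ changes the size by at most
\[
C\sum_{i\ge0}2^{-i/4}(\cC/\lambda)^{1/2}\lesssim(\cC/\lambda)^{1/2}.
\]

\emph{Restoring the marginals.} Let $p_j$ be the $\mu$-density of the first
marginal of $\bar f^j$. A witness for $f^j$ satisfies
$p_j\mu\le\Law(x_i\mid U_j)$. Since the $x_i$ are independent,
$\sum_iI(x_i;U_j)\le I_j$. Using $\ell(y,1)\ge y(\log W-1)$ for $y>W\ge e^2$, we get
\[
\E\int p_j\one_{p_j>W}\,d\mu\le\frac{2I_j}{r\log W}.
\]
Let $\tilde f^j$ be the restriction of $\bar f^j$ to the pairs $(x,x')$ for which
$p_j(x)>W$ or $\sum_{i>j}p_i(x)>W^2$, or for which the analogous condition holds
at $x'$. By Markov's inequality,
\[
\E|\tilde f^j|\le\frac{4I_j}{r\log W}+\frac2W\sum_{i>j}\E|f^i| .
\]
By \eqref{eq:info}, the family $(\tilde f^j)$ has cost at most
$C(\lambda/\log W+1/W)\,\cC$.

The remainder $\hat f=\sum_j\hat f^j$, where $\hat f^j=\bar f^j-\tilde f^j$, has
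marginal densities at most $W+W^2$. To see this at a point $x$, consider the
least index not removed there. Also
$\hat f\log(e+\hat f)\lesssim\sum_jj\hat f^j$, because the indices with
$e^j\le\hat f/4$ contribute at most half of $\hat f$. Lemma~\ref{lem:psd}(c),
applied to $\hat f/(2W^2)$, gives $r^2\,\E|R(\hat f)|^2\lesssim W^2\eta\,\cC$.
Choosing $\lambda$ large, then $W$ large, then $\eta$ small proves
\eqref{eq:halve}.

\emph{Finishing up.} Iterate \eqref{eq:halve}. The sizes tend to zero, since the
costs do and all masses are at most one. Summing the geometric series gives
$\cR^2\lesssim\epsilon^2\cC+j_0^{-2}\cC^{1/2}\lesssim\epsilon^2\cC+\epsilon^{-2}j_0^{-4}$.
Apply this to $f^j=f\one\{\max(e^{j_0},e^{j/2})<f\le e^j\}$, whose cost is at most
$2r\,\E\int f\log(e+f)$. The remaining part $f^0=f\one\{f\le e^{j_0}\}$ has
$r|R(f^0)|^2\lesssim\sqrt\eta\,|f|$ by Lemma~\ref{lem:psd}(b). Take $\epsilon$
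small and then $\eta_0$ small.
\end{proof}

\subsection{Proof of the lower bound}
Write $t=n_*$ and suppose $n\ge2$ and $n/t\to0$.

\subsubsection{Step 1: Reweighting the second moment}
Let $\tilde H=H+t^{-1/2}$, so that
$\int\tilde H(x,\cdot)\,d\mu\lesssim t^{-1/2}$. By \eqref{eq:F2} and
\eqref{eq:deg}, we can write $\kappa=aG+E+E'$ with symmetric kernels satisfying
$|E|\lesssim\tilde H$ and $|E'|\lesssim|D(x)|+|D(y)|$. Double centering gives
$\kappa=aG+E_0+E_0'+D(x)+D(y)$. Let $\Delta=(\kappa-aG-E_0)\one_{\X_t\times\X_t}$.
By \eqref{eq:deg}, for some constant $c'>0$,
\begin{equation}\label{eq:Delta}
\Big|\iint\Delta\Big|\lesssim t^{-1},\qquad\iint\big(e^{c't\Delta^2}-1\big)\lesssim t^{-1/2}.
\end{equation}
Define
\[
h=C_1\,G\otimes G+h_2,\qquad h_2=C_1\,E_0\otimes E_0+C_2\,H_0\otimes H_0,\qquad
q=3\,\Delta\otimes\Delta,
\]
where $C_1=3\max(a^2,1)$. We have $|E_0|\lesssim\tilde H$, $H_0=H+O(t^{-1/2})$ and
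$(G\otimes G)^2\le H\otimes H$. So for a large constant $C_2$, and all large $t$,
we have $1/2\le1+h\le\Lambda$ with $\Lambda$ constant.

Let $V(z)=\int h(z,w)^2\pi(dw)$. The operators $h$ and $h_2$ on $L^2(\pi)$
annihilate constants, and
\begin{equation}\label{eq:h}
\begin{gathered}
|h_2|+h^2\lesssim\tilde H\otimes\tilde H,\qquad
\|h\|_3+\|h_2\|_3\lesssim t^{-1},\qquad N(G)^2+N(\tilde H)^2\lesssim t^{-1},\\
V\lesssim t^{-1},\qquad\int V^2\,d\pi\lesssim t^{-3}.
\end{gathered}
\end{equation}
The norm bounds follow from Lemmas~\ref{lem:norm}--\ref{lem:S3}. For the last two
bounds, note that $V(x,x')\lesssim(v(x)+1/t)(v(x')+1/t)$ with
$v(x)=\rho\ip{\xi_x}{\Sigma\xi_x}$. Here $v\le4t^{-1/2}$ and
$\E v^2\le4\rho^2\tr\Sigma^3\le4t^{-3/2}$.

For $\bx,\bx'\in\X^n$ put $z_i=(x_i,x_i')$ and
\[
g(\bx,\bx')=\prod_{i<j}\big(1+h(z_i,z_j)\big)e^{q(z_i,z_j)} .
\]
Let $L_\bx$ be the likelihood ratio of the graph given $\bx$, so that
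$\E_Q[L_\bx L_{\bx'}]=\prod_{i<j}(1+\theta_{ij}\theta'_{ij})$. In the positive
semidefinite order on matrices indexed by $\bx,\bx'\in\X_t^n$,
\[
1+\theta_{ij}\theta_{ij}'\preceq1+h(z_i,z_j)+q(z_i,z_j)\preceq\big(1+h(z_i,z_j)\big)e^{q(z_i,z_j)} .
\]
The Schur product theorem gives $\E_Q[L_\bx L_{\bx'}]\preceq g$ on $\X_t^n$, and
likewise $g\succeq1$ on $\X^n$.

Let $u$ be given by Sinkhorn's theorem for $g$ and $\mu^{\otimes n}$. Then
$\Pi=u(\bx)u(\bx')\,g\,\pi^{\otimes n}$ is a coupling of $\mu^{\otimes n}$ with
itself. By uniqueness of $u$, the pairs $z_1,\dots,z_n$ are exchangeable under
$\Pi$. Put
\[
\Gamma=\E_\Pi\log g-\KL(\Pi\|\pi^{\otimes n})=-2\,\E\log u .
\]
It suffices to prove $\Gamma\le o(1)$. Indeed, $g\succeq1$ gives $\E u\le1$, so
$\E[u-1-\log u]\le\Gamma/2$ and hence $\E|u-1|\to0$. Let
$\tilde L=\E_\bx[u(\bx)\one_{\X_t^n}(\bx)L_\bx]$. Since
$\Prob(\bx\notin\X_t^n)\le n/t$, we have $\E_Q|\tilde L-dP/dQ|\to0$. Moreover
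$\E_Q\tilde L^2\le\E[u(\bx)u(\bx')g]=1$. So $\E_Q(\tilde L-1)^2\to0$, and $\TV\to0$.

\subsubsection{Step 2: KL expansion}
From now on expectations are under $\Pi$. For $0\le m<n$, let $f_m$ be the
density of $z_{m+1}$ given $z_1,\dots,z_m$. For each $w$, the sequence $f_m(w)$
is a martingale. Write the conditional density of $(z_{m+1},z_{m+2})$ as
$f_m(z)f_m(w)\omega_m(z,w)$, so that $f_{m+1}(w)=f_m(w)\omega_m(z_{m+1},w)$. Put
\[
K_0=\int\ell(f_0,1)\,d\pi,\qquad
S_m=\E\iint\ell(\omega_m,1+h)\,df_m\,df_m,\qquad b_m=\iint h\,df_m\,df_m,
\]
\[
\cS=nK_0+\sum_{m\le n-2}(n-1-m)S_m,\qquad\cB=\sum_{m\le n-2}(n-1-m)\,\E|b_m| .
\]
Two applications of the chain rule give
\[
\KL(\Pi\|\pi^{\otimes n})=nK_0+\sum_m(n-1-m)\,\E\iint\omega_m\log\omega_m\,df_m\,df_m .
\]
By exchangeability, the $m$th expectation equals
$S_m+\E\log(1+h(z_1,z_2))-\E b_m$. The weights sum to $\binom n2$, so the
logarithmic terms cancel exactly in $\Gamma$:
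\[
\Gamma\le\cB-\cS+\tbinom n2\,\E q(z_1,z_2).
\]

The density $f_{12}$ of $(z_1,z_2)$ has $\iint\ell(f_{12},1+h)=2K_0+S_0-b_0$.
Young's inequality $\alpha y\le\ell(\alpha,\alpha')+\alpha'(e^y-1)$ then gives
\[
2n\,\E q(z_1,z_2)\le2K_0+S_0+|b_0|+\iint(1+h)(e^{2nq}-1)\,d\pi\,d\pi .
\]
By \eqref{eq:Delta} and \eqref{eq:h}, the part of the last integral that is
linear in $q$ is at most
$6n(\iint\Delta)^2+2n\|h\|_2\|q\|_2\lesssim n/t^2$. The rest is at most
$Cn^2(\iint\Delta^2e^{3n\Delta^2})^2\lesssim n^2/t^3$. Multiplying by $(n-1)/4$,
we obtain
\begin{equation}\label{eq:Gamma}
\Gamma\le2\cB-\cS/2+o(1).
\end{equation}

\subsubsection{Step 3: Controlling the large values of $f_m$}
Let $L=2\Lambda$, and split $f_m=l_m+\sigma_m$ with
$\sigma_m=f_m\one\{f_m>2L\}$. Define
\[
\Psi(y)=\ell(y,L)\one_{y>L},\qquad\Psi_m=\E\int\Psi(f_m)\,d\pi,\qquad\cH=\sum_{m<n}\Psi_m .
\]
Then $\E\int\sigma_m\log(e+\sigma_m)\lesssim\Psi_m$. The density $\sigma_m$ is
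$(n-m)$-admissible, with witness $z_{m+1},\dots,z_n$. Apply
Proposition~\ref{prop:overlap} with $b=C/t$. Since
$\sum_{r\le n}1/(r\log^2(rb))\le1/|\log(nb)|\to0$, we get
\begin{equation}\label{eq:heavy}
\sum_{m<n}(n-m)\,\E\big[B_G(\sigma_m)+B_{\tilde H}(\sigma_m)+|\sigma_m|/t\big]\le o(1)(1+\cH).
\end{equation}
Let
\[
S_m'=\E\iint h^2\,(df_m\,df_m-dl_m\,dl_m),\qquad a_m=K_0+\sum_{i<m}(S_i+S_i').
\]
By \eqref{eq:h}, $S'_m\lesssim\E[B_{\tilde H}(\sigma_m)+|\sigma_m|/t]$. Hence
$\sum_{m<n}a_m\le\cS+o(1)(1+\cH)$.

As $1/2\le1+h\le\Lambda$, we have $\ell(\omega,1)\lesssim\ell(\omega,1+h)+h^2$.
The martingale property therefore gives
\begin{equation}\label{eq:V}
\E\int V\ell(f_m,1)\,d\pi=\int V\ell(f_0,1)\,d\pi
+\sum_{i<m}\E\iint V(w)\,\ell(\omega_i,1)\,df_i\,df_i\lesssim\frac{a_m}t+\frac n{t^3}.
\end{equation}
Next, $\Psi_{m+1}-\Psi_m$ is the expected $\pi$-integral over $w$ of
\[
\Psi(y\omega)-\Psi(y)-\Psi'(y)\,y(\omega-1),\qquad y=f_m(w),\quad\omega=\omega_m(z_{m+1},w).
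\]
This is at most $y\,\ell(\omega,1)$, because $\Psi''(y)\le1/y$. When $y\le2$ it
equals $\Psi(y\omega)$, which is at most $y\,\ell(\omega,1+h)$ because
$y(1+h)\le L$. Using the first bound for $y>2$ and the second for $y\le2$,
\[
\Psi_{m+1}-\Psi_m\lesssim S_m+S_m'+\E\int V\one\{f_m>2\}\,d\pi .
\]
The last term is controlled by \eqref{eq:V}. Since $\Psi_0\le K_0$ and $a_m$ is
increasing, we get $\Psi_m\lesssim a_m+n^2/t^3$. Summing over $m$ and absorbing
the term $o(1)\cH$ yields
\begin{equation}\label{eq:cost}
\cH+\sum_{m<n}a_m\lesssim1+\cS .
\end{equation}

\subsubsection{Step 4: Controlling the bounded part}
Let $\mathsf M$ be the sum of $2C_1\,G\otimes G$ and the operator absolute value
of $h_2$, and write $[f]^2=\ip f{\mathsf Mf}$. Then $\|\mathsf M\|_3\lesssim1/t$,
and $[\,\cdot\,]$ is a seminorm that vanishes on constants. By \eqref{eq:h},
\begin{equation}\label{eq:bm}
|b_m|\le[l_m]^2+C\big(B_G(\sigma_m)+B_{\tilde H}(\sigma_m)+|\sigma_m|/t\big).
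\end{equation}

Let $\tau(w)$ be the first $m$ with $f_m(w)>2L$, and let
$X_m=f_m\one\{\tau>m\}$. Optional stopping for the submartingale $\Psi(f_m(w))$
gives $\E\int f_\tau\one\{\tau\le m\}\,d\pi\lesssim\Psi_m$. In particular
$\E\|l_m-X_m\|^2\lesssim\Psi_m$, where the norm is that of $L^2(\pi)$. Also
$\|X_0-1\|^2\lesssim K_0$.

For each $w$, $X_m(w)$ is a supermartingale with values in $[0,2L]$. Write
$X_m=X_0+M_m-O_m$, with $M$ a martingale, $O$ predictable and increasing, and
$M_0=O_0=0$. We have
\[
O_m^2\le2\sum_{i<m}(O_{i+1}-O_i)(O_m-O_i),\qquad\E[O_m-O_i\mid z_1,\dots,z_i]\le2L .
\]
So $\E O_m^2\le4L\,\E O_m\le4L\,\E[f_\tau;\tau\le m]$, and
$\E\|O_m\|^2\lesssim\Psi_m$.

For the martingale, $\E[M_m]^2\le\sum_{i<m}\E[X_{i+1}-X_i]^2$. Write
$X_{i+1}-X_i=X_i\,h(z_{i+1},\cdot)+e_i$. The error $e_i$ vanishes where
$\tau\le i$ and is bounded where $\tau=i+1$. Elsewhere it equals
$f_i(\omega_i-1-h)$, and then $e_i^2\lesssim f_i\,\ell(\omega_i,1+h)$ by the
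inequality $(\alpha-\alpha')^2\le2\max(\alpha,\alpha')\ell(\alpha,\alpha')$. Thus
$\sum_{i<m}\E\|e_i\|^2\lesssim\Psi_m+a_m$. For the main term, view $X_i$ as a
multiplication operator. H\"older's inequality for Schatten norms gives
\[
\int[X_i\,h(z,\cdot)]^2f_i(z)\,\pi(dz)
\le2L\tr(hX_i\mathsf MX_ih)+C|\sigma_i|\,\|\mathsf M\|_\op\sup V
\lesssim\frac1{t^3}+\frac{|\sigma_i|}{t^2}.
\]
Since $l_m-1=(l_m-X_m)+(X_0-1)+M_m-O_m$, these estimates give
\begin{equation}\label{eq:light}
\E[l_m]^2\lesssim\frac{\Psi_m+a_m}t+\frac n{t^3}+\frac{\cH}{t^2}.
\end{equation}

\subsubsection{Step 5: Finishing up}
Multiply \eqref{eq:bm} by $n-1-m$, take expectations and sum. By
\eqref{eq:heavy}, \eqref{eq:light} and \eqref{eq:cost}, we get
$\cB\le o(1)(1+\cS)$. Then \eqref{eq:Gamma} gives $\Gamma\le o(1)$, and Step~1
gives $\TV\to0$. \qed

\section{Proofs for a general latent distribution}\label{sec:general}
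\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu$ is a point mass, then $P=Q$ and $n_*=\infty$.
Sections~\ref{sec:upper} and~\ref{sec:lower} cover all other finitely supported
$\mu$.

In general, take increasing finite partitions $\mathcal P_j$ that generate the
Borel sets, and let $\mu_j$ be the law of $x^{(j)}=\E[x\mid\mathcal P_j]$. Inner
products under $\mu_j$ are averages of inner products under $\mu$, so by
monotonicity the edge probabilities stay in $[0,1]$. Since $x^{(j)}\to x$ almost
surely, $p$, $\tr\Sigma^3$ and (for fixed $n$) $\TV$ converge. So does $\ndeg$,
because $\sqrt t\,\E\min(e^{tD^2}-1,\sqrt t)$ converges for each $t$ and is either
zero or strictly increasing in $t$.

Finally, $\beta(\mu_j)\to\beta(\mu)$. A self-coupling of $\mu_j$ lifts, by
conditionally independent resampling, to one of $\mu$ with the same covariance
and mutual information. Conversely, projecting a self-coupling of $\mu$ does not
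increase its mutual information, and the covariances converge. So each $\mu$ in
the sequence can be replaced by a finitely supported one, with $p_0/2$ in place
of $p_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:centered}]
Taylor expansion at $0$ gives $|D|\lesssim v+\E v$ with $v(x)=\ip x{\Sigma x}$.
Here $v\le\ntri^{-1/2}$ and $\E v^2\le\ntri^{-3/2}$. For $t=c\,\ntri$ with $c$
small, it follows that $\E(e^{tD^2}-1)\le2t\,\E D^2\le t^{-1/2}$. So
$\ndeg\gtrsim\ntri$.

For the second claim, choose a $C^2$ kernel with values in $(0,1)$ and
nonvanishing derivative that equals $K$ on some $[-\delta,\delta]$. Replacing $K$
by it changes $\TV$ by at most $n^2\,\Prob(|\ip{x_1}{x_2}|>\delta)$. This is
$o(1)$ if $n/n_0$ is bounded or grows slowly enough, which suffices because $\TV$
is nondecreasing in $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Here $\Sigma=I/d$. Put $s=k/d$. The coupling $x'=x$ gives
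$\beta\gtrsim1/(dk\log(e/s))$. A given set of $j$ coordinates lies in the support
of $x$ with probability at most $s^j$, so
\[
\E e^{\ip wx}\le\prod_i\big(1+s(\cosh(w_i/\sqrt k)-1)\big).
\]
Also $\log(1+s(\cosh y-1))\le\min(|y|,sy^2e^{|y|})\lesssim y^2/\log(e/s)$. Thus
\eqref{eq:subg} applies with $\sigma^2\lesssim1/(k\log(e/s))$ and gives the
matching upper bound on $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take $K(t)=1+t$ on $[-\frac34,-\frac14]$ and $K=\frac12$ on $[\frac14,\frac34]$.
Let $x=(\varepsilon/\sqrt2,\zeta/2)$. With probability $s=d^{-3/2}$, let
$\varepsilon=-1$ and let $\zeta$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$.
Otherwise let $\varepsilon=1$ and let $\zeta$ be uniform on $\{\pm d^{-1/2}\}^d$.
Then $p=\frac12$ and
$\kappa(x,x')=\frac12\ip\zeta{\zeta'}\one\{\varepsilon\ne\varepsilon'\}$. Its
nonzero eigenvalues are $\pm\sqrt{s(1-s)}/(2d)$, each with multiplicity $d$. The
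first three claims follow.

For a self-coupling $\nu$ and signs $i,j$, let
$R_{ij}=\E_\nu[\zeta\zeta'^\top;\varepsilon=i,\varepsilon'=j]$. The argument for
\eqref{eq:subg} gives
$\|R_{ij}\|_{\rm F}^2\le2\sigma_i^2\,\Prob(\varepsilon=j)\,I(\nu)/d$, with
$\sigma_+^2=1/d$ and $\sigma_-^2=1$. Hence
\[
|B_\kappa(\nu)|=\tfrac14\Big|\sum_{i,j}\ip{R_{ij}}{R_{-i,-j}}\Big|\le2\sqrt s\,d^{-3/2}I(\nu)=2d^{-9/4}I(\nu).
\]

Let $n\gg d^2\log d$. Then $ns\gg\sqrt d$, so with high probability two vertices
$i,j$ with $\varepsilon=-1$ have the same $\zeta$. For them
$\sum_l\bar A_{il}\bar A_{jl}=(1+o(1))\,n/(4d)\gg\sqrt{n\log n}$. Under $Q$, all
such sums are $O(\sqrt{n\log n})$ with high probability, by Hoeffding's inequality.
\end{proof}

\appendix
\section{Useful facts about the coupling seminorm}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:norm}]
(a) Fix $s$ and probability measures $\alpha,\alpha'\le\mu/s$. Let
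$\bx,\bx'\in\X^m$ be independent and uniform on type classes whose types tend to
$\alpha$ and $\alpha'$. A joint type $\nu$ with these marginal types has
probability $\exp(-mI(\nu)+O(\log m))$. So the vectors
$\vartheta=\sqrt{s/m}\,(k(x_i,x_j))_{i,j}$ and
$\vartheta'=\sqrt{s/m}\,(l(x_i',x_j'))_{i,j}$ satisfy
\[
\lim_{m\to\infty}\frac1m\log\E e^{\ip\vartheta{\vartheta'}}
=\gamma(k,\alpha;l,\alpha'):=\max_\nu\{sB_{k,l}(\nu)-I(\nu)\},
\]
the maximum being over couplings of $\alpha$ and $\alpha'$. The function
$e^{\ip\cdot\cdot}$ is positive semidefinite, so Cauchy--Schwarz gives
\[
2\gamma(k,\alpha;l,\alpha')\le\gamma(k,\alpha;k,\alpha)+\gamma(l,\alpha';l,\alpha').
\]
If $N(k),N(l)\le1$, the right side is at most $2\log(e/s)$. Scaling, and
replacing $l$ by $-l$, proves the first claim. The triangle inequality follows by
expanding $B_{k+l}$. The other claims are immediate from the definition.

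(b) Let $k_1(x)=\int k(x,\cdot)\,d\mu$ and $\bar k=\E k_1$. The pair $(1,\pi)$
shows that $|\bar k|\le N(k)$. If $(s,\nu)$ is feasible, so is $(s,\nu')$ with
$\nu'=(\nu+\pi)/2$, and $I(\nu')\le I(\nu)+\log2$. Since
\[
4B_k(\nu')=B_k(\nu)+2\,\E_\nu[k_1(x)k_1(x')]+\bar k^2,
\]
we get $s|\E_\nu[k_1(x)k_1(x')]|\lesssim N(k)^2J(s,\nu)$. Applying this to $\nu$
and to the product of its marginals gives $N(k_1(x)+k_1(y))\lesssim N(k)$. Now use
$k_0=k-k_1(x)-k_1(y)+\bar k$.

(c) By Grothendieck's inequality, $l$ is a bounded multiple of a convex
combination of matrices $vw^\top$ with $v,w\in\{\pm1\}^\X$. The symmetrization of
$vw^\top$ is $f_+f_+^\top-f_-f_-^\top$, where $f_\pm=(v\pm w)/2$. For
$f=\one_S-\one_{S'}$ with $S,S'$ disjoint, we have
$ff^\top=2\one_{S\times S}+2\one_{S'\times S'}-\one_{(S\cup S')\times(S\cup S')}$.
So it suffices to treat $l=\one_{S\times S}$.

Given a feasible $(s,\nu)$, let $\lambda=\nu(S\times S)>0$ and
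$\nu'=\nu(\cdot\mid S\times S)$. Then $(s\lambda,\nu')$ is feasible, and
$\lambda I(\nu')\le I(\nu)$ by the chain rule. By (a),
\[
sB_{lk}(\nu)=s\lambda^2B_k(\nu')\le N(k)^2\,\lambda J(s\lambda,\nu')\le2N(k)^2J(s,\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psd}]
If $f$ has mass $s$ and marginals at most $\mu$, then $(s,f/s)$ is feasible and
$I(f/s)\le\KL(f/s\,\|\,\pi)$. So
\begin{equation}\label{eq:base}
|R(f)|^2\le b\Big(\int f\log f\,d\pi+2s\log(e/s)\Big).
\end{equation}

(a) For a unit vector $w$ and $y>0$, let $s=\mu(\ip w\phi>y)$. Taking two
independent points conditioned on this event gives $sy^4\le b\log(e/s)$. Hence
$s\lesssim b^{3/4}y^{-3}$. Integrating this tail gives
$\int_S\ip w\phi^2d\mu\lesssim\sqrt b\,\mu(S)^{1/3}$.

(b) Let $s=|f|$, and let $S,S'$ be the sets where the two marginal densities
exceed $\sqrt s$. Each has measure at most $\sqrt s$. The part of $f$ on
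$S\times\X$ has squared overlap at most
\[
\|\one_{S\times S}\,k\|_\op\,\|k\|_\op\int f^2\,d\pi\lesssim bFs^{7/6}
\]
by (a). The same holds on $S^c\times S'$. The rest of $f$, divided by $\sqrt s$,
has marginals at most $\mu$. So by \eqref{eq:base} the rest has squared overlap
$O(bs^{3/2}\log(eF/s))$.

(c) For $j=2,4,8,\dots$ let $f^j=f\one\{e^{j/2}<f\le e^j\}$, and let
$f^1=f\one\{f\le e\}$. By (b), the indices with $|f^j|\le e^{-12j}$ contribute at
most $C\sum_j(be^{-j}|f|)^{1/2}$ to $|R(f)|$. If the other indices have total mass
$s$, each of them satisfies $\log(e/s)\le13j$. Apply \eqref{eq:base} to their sum,
and use $\sum_jj|f^j|\lesssim\int f\log(e+f)$.

(d) Take $\phi(x)=\rho^{1/4}\xi_x$. Then $R(1)=0$, and
$|R(f)|^2=\rho\|\mathrm{Cov}_f(x,x')\|_{\rm F}^2$ for a self-coupling $f$. Write
$R(f)=R(f\one_{f>2})+R(f\one_{f\le2}-1)$. Both $f\log(e+f)\one_{f>2}$ and
$(f\one_{f\le2}-1)^2$ are $O(\ell(f,1))$. So (c) and (a) give
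$|R(f)|^2\lesssim N(G)^2I(f)$.

Conversely, let $(s,\nu)$ be feasible with both marginals $\alpha$. Put
$\lambda=s/2$ and $\alpha'=(\mu-\lambda\alpha)/(1-\lambda)$. The measures
\[
\nu_1=\lambda\nu+(1-\lambda)\,\alpha'\otimes\alpha',\qquad
\nu_2=\lambda\,\alpha\otimes\alpha+(1-\lambda)\,\alpha'\otimes\alpha'
\]
are self-couplings of $\mu$ with mutual information at most
$\lambda\log(e/\lambda)+\lambda I(\nu)\lesssim sJ(s,\nu)$. Since $\phi$ is
centered, $\lambda R(\nu)=R(\nu_1)-\lambda R(\nu_2)$. Hence
$s|R(\nu)|^2\lesssim\rho\beta J(s,\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S3}]
By homogeneity take $\rho=1$, and let $t=\|G\|_3^{-2}\ge1$. The function
$v(x)=\int H(x,\cdot)\,d\mu=\ip{\xi_x}{\Sigma\xi_x}$ satisfies $v\le4t^{-1/2}$ and
$\E v^2\le4t^{-3/2}$. Let $S_1=\{v\le t^{-3/5}\}$ and $S_2=S_1^c$, so that
$\mu(S_2)\le4t^{-3/10}$. Put $v_1=t^{-3/5}$, $v_2=4t^{-1/2}$ and
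$H_{ij}=\one_{S_i\times S_j}H$.

The density $H_{ii}/v_i$ has marginals at most $\mu$ and mass at most
$2t^{-3/4}/v_i$. Also $B_H(H_{ii})=\tr H_{ii}^4$, and $N(H)\lesssim N(G)$ by
Lemma~\ref{lem:norm}(c). So Lemma~\ref{lem:psd}(c) gives
\[
\tr H_{ii}^4\lesssim N(G)^2\,v_i\,t^{-3/4}\log(et).
\]
Since $\tr H_{ii}\le16\mu(S_i)$, interpolation gives, for $i=1,2$,
\[
\|H_{ii}\|_2\|H_{ii}\|_4^2\le(\tr H_{ii})^{1/3}(\tr H_{ii}^4)^{2/3}
\lesssim N(G)^{4/3}t^{-9/10}\log(et)\lesssim N(G)^{4/3}t^{-5/6}.
\]
Each block $E_{ij}=\one_{S_i\times S_j}E$ satisfies
$\|E_{ij}\|_3^3\le\|E_{ij}\|_2\|E_{ij}\|_4^2$. For $m=2,4$ we have
$\|E_{ij}\|_m\le\|H_{ij}\|_m\le(\|H_{ii}\|_m\|H_{jj}\|_m)^{1/2}$, by pointwise
domination and because $H$ is positive semidefinite. Summing over the four blocks
gives $\|E\|_3\lesssim N(G)^{4/9}t^{-5/18}$.
\end{proof}

\end{document}
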